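\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\IZ}{\mathbb Z}
\newcommand{\IT}{\mathbb T}
\newcommand{\C}{\mathcal C}
\newcommand{\U}{\mathcal U}
\newcommand{\cc}{\mathfrak c}
\newcommand{\w}{\omega}
\newcommand{\re}{\operatorname{Re}}

\title[A countably compact semigroup containing $\C(p,q)$]{A short construction of a countably compact topological semigroup containing the bicyclic semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short self-contained ZFC proof that the bicyclic semigroup $\C(p,q)$ embeds into a Tychonoff countably compact topological semigroup. The only analytic tool is the orthogonality of characters.
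\end{abstract}

\maketitle

In this paper we give a direct construction of a Tychonoff countably compact topological semigroup with a subsemigroup isomorphic to the bicyclic semigroup $\C(p,q)$. By a theorem of Koch and Wallace \cite{KW}, such a semigroup cannot be compact. Banakh, Dimitrova and Gutik found a Tychonoff countably pracompact example \cite[Theorem~6.1]{BDG}. They also obtained a countably compact one, assuming that some non-trivial torsion-free abelian countably compact group has no non-trivial convergent sequences \cite[Theorem~6.6]{BDG}. Our Theorem~\ref{main} uses no such assumption and contains both results.

The unconditional statement is not new. Hru\v s\'ak, van Mill, Ramos-Garc\'\i a and Shelah \cite{HMRS} constructed in ZFC an infinite Boolean countably compact group without non-trivial convergent sequences. Recently Trianon Fraga and Rodrigues \cite{FR} constructed torsion-free ones and deduced Theorem~\ref{main} by applying \cite[Theorem~6.6]{BDG}. The difficult part of their proof is the construction of sufficiently many characters. They establish a uniform version of Kronecker's approximation theorem, show how to remove all bounded relations between two finite sets, and then obtain each character by an infinite fusion of approximations.

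Our simplification is the observation that it suffices to keep \emph{one} element $g\ne0$ out of the bounded linear combinations of a sequence. This is arranged by simple counting (Lemma~\ref{delete}). A single average then gives a character that is non-trivial at $g$ and tends to $1$ along the sequence (Lemma~\ref{char}). No approximation theorem or fusion is needed, and all parameters are explicit.

The rest of the plan comes from earlier work. Section~\ref{s1} condenses the attaching construction of \cite{BDG}, where the use of a positive cone is traced to Robbie and Svetlichny \cite{RS} and Tomita \cite{Tom}. In Section~\ref{s2} we produce the characters. The idea of deleting a few terms from long, boundedly independent blocks is taken from \cite{FR}. Averaging against a kernel of Fej\'er type is a classical device, familiar from Riesz products and from the Bogolyubov--F\o lner theory of difference sets \cite{Fol}. In Section~\ref{s3} we turn the generators of a free abelian group into ultrafilter limits. The choice of the ultrafilters and the reduction to a countable subgroup follow \cite{HMRS} and \cite{FR}. No result of these papers is used without proof.

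A point is an \emph{accumulation point} of a set $E$ if all its neighborhoods have infinite intersection with $E$. A Hausdorff space is \emph{countably compact} if all its infinite subsets have accumulation points, and \emph{countably pracompact} if this holds for the infinite subsets of some dense set.

Throughout, $F$ is the free abelian group with a basis $\{x_\alpha:\alpha<\cc\}$. For $D\subset\cc$ we denote by $F_D$ the subgroup generated by $\{x_\alpha:\alpha\in D\}$. An ordinal is identified with the set of smaller ordinals.

\section{Attaching the bicyclic semigroup to a cone}\label{s1}

The bicyclic semigroup $\C=\C(p,q)$ consists of the pairwise distinct elements $p^iq^j$, $i,j\in\w$, which are multiplied by the rule
\begin{equation}\label{mult}
p^iq^j\cdot p^kq^l=p^{i+k-r}q^{j+l-r},\quad\mbox{where }r=\min\{j,k\}.
\end{equation}
Let $Z=\IZ x_0$, and let $M\subset F$ be the semigroup of elements whose coefficients at all $x_\alpha$, $\alpha>0$, are non-negative. Clearly,
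\begin{equation}\label{face}
\mbox{if $u,v\in M$ and $u+v\in Z$, then $u,v\in Z$.}
\end{equation}

Consider the disjoint union $S=\C\sqcup M$. Define $\pi:S\to M$ by $\pi(p^iq^j)=(i-j)x_0$ and $\pi(u)=u$ for $u\in M$. Extend the multiplication of $\C$ to $S$ by putting $st=\pi(s)+\pi(t)$ if $s$ or $t$ lies in $M$. Then $\pi(st)=\pi(s)+\pi(t)$ for all $s,t\in S$. A product of three elements, not all in $\C$, therefore equals the sum of their images, however it is bracketed. So $S$ is a semigroup containing $\C$.

Given a Hausdorff group topology on $F$, we endow $S$ with the weakest topology in which $\pi:S\to F$ is continuous and the sets
$$S_z=\pi^{-1}(z),\;\;z\in Z,\qquad\mbox{and}\qquad\{c\},\;\;c\in\C,$$
are clopen.

\begin{prop}\label{attach}
For every Hausdorff group topology on $F$:
\begin{enumerate}
\item $S$ is a Tychonoff topological semigroup;
\item an infinite set $E\subset S$ has an accumulation point in $S$ whenever $\pi(E)$ is finite or accumulates in $F$ at some $x_\alpha$, $\alpha>0$.
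\end{enumerate}
\end{prop}

\begin{proof}
1. The map $\pi$ and the characteristic functions of the listed sets separate the points of $S$. Hence they embed $S$ into the Tychonoff space $F\times\{0,1\}^\w$.

Let $\mu:S\times S\to S$ be the multiplication. The map $\pi\circ\mu$ is continuous, so it remains to show that the listed sets have clopen preimages under $\mu$. For $z\in Z$ the set $\mu^{-1}(S_z)=(\pi\circ\mu)^{-1}(z)$ is closed. It is also open, since by \eqref{face}
$$\mu^{-1}(S_z)=\bigcup_{u\in Z}S_u\times S_{z-u}.$$
Now let $c=p^mq^n$ and $z=\pi(c)$. The set $\mu^{-1}(c)\subset\C\times\C$ consists of isolated points and so is open. By \eqref{mult}, the equality $p^iq^j\cdot p^kq^l=c$ forces $i\le m$ and $l\le n$. Thus $\mu^{-1}(c)$ has only finitely many points in each of the open sets $S_u\times S_{z-u}$. It is therefore closed in their union $\mu^{-1}(S_z)$, and hence in $S\times S$.
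\smallskip

2. If $\pi(E)$ is finite, then $E\cap S_z$ is infinite for some $z\in Z$, because the other fibers of $\pi$ are singletons. Every neighborhood of the point $z\in M$ contains all but finitely many points of $S_z$, so $E$ accumulates at $z$.

Suppose that $\pi(E)$ accumulates at $x_\alpha$, $\alpha>0$. Every neighborhood of $x_\alpha$ in $S$ contains a set $\pi^{-1}(U\setminus K)$, where $U$ is a neighborhood of $x_\alpha$ in $F$ and $K\subset Z$ is finite. Such a set contains infinitely many points of $E$.
\end{proof}

\section{Characters that tend to $1$ along a sequence}\label{s2}

In this section $F$ carries no topology. A \emph{character} is a homomorphism from $F$ to the circle $\IT=\{t\in\mathbb C:|t|=1\}$. The characters form the compact group $\IT^\cc$. For its normalized Haar measure we have $\int\chi(h)\,d\chi=0$ whenever $0\ne h\in F$.

Put $k_i=2^{i+2}$, so that $\sum_{i\in\w}1/k_i=1/2$. For a sequence $b=(b_i)_{i\in\w}$ in $F$ and a set $J\subset\w$, let $\Sigma_b(J)$ be the set of all sums
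$$\sum_{i\in J}\lambda_ib_i,\quad\mbox{where $\lambda_i\in\IZ$, $|\lambda_i|<k_i$, and only finitely many $\lambda_i$ are non-zero.}$$
In particular, $\Sigma_b(\emptyset)=\{0\}$.

\begin{lem}\label{char}
If $J\subset\w$ is infinite and $g\in F\setminus\Sigma_b(J)$, then there is a character $\psi$ such that $\psi(g)\ne1$ and the sequence $(\psi(b_i))_{i\in J}$ converges to $1$.
\end{lem}

\begin{proof}
Fix $n\in\w$ and put
$$Q=\Big\{\sum_{i\in J\cap n}\lambda_ib_i:0\le\lambda_i<k_i\Big\},\qquad \rho(\chi)=\frac1{|Q|}\Big|\sum_{y\in Q}\chi(y)\Big|^2.$$
Expanding the square, we get
$$\int\chi(h)\rho(\chi)\,d\chi=\frac{|Q\cap(Q+h)|}{|Q|}\quad\mbox{for all }h\in F.$$
For $h=0$ this ratio is $1$, so $\rho$ is a probability density. For $h=g$ it is $0$, because $Q-Q\subset\Sigma_b(J)$. For $h=b_i$ with $i\in J\cap n$ it is at least $1-1/k_i$. Indeed, if $b_i\ne0$, then $Q$ splits into maximal arithmetic progressions with difference $b_i$. Each of them has at least $k_i$ terms, and all its terms but the first lie in $Q+b_i$.

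Consequently, the continuous function
$$\Phi_n(\chi)=\re\chi(g)+\sum_{i\in J\cap n}\big(1-\re\chi(b_i)\big)$$
has mean at most $1/2$ with respect to $\rho$. So the compact sets $\{\chi:\Phi_n(\chi)\le1/2\}$ are non-empty. They decrease with $n$ and hence have a common point $\psi$. Then $\re\psi(g)\le1/2$ and $\sum_{i\in J}(1-\re\psi(b_i))\le3/2$, which gives both assertions.
\end{proof}

We call $b$ \emph{dissociate on $J$} if each element of $\Sigma_b(J)$ has exactly one representation of the form used to define this set. A sequence that is dissociate on $\w$ is injective and is dissociate on every subset of $\w$. The next lemma is the usual greedy selection, cf.~\cite[\S4]{FR}.

\begin{lem}\label{greedy}
Every infinite set $A\subset F$ contains a sequence that is dissociate on $\w$.
\end{lem}

\begin{proof}
Once $b_0,\dots,b_{i-1}$ are chosen, they determine the finite set $W=\Sigma_b(\{0,\dots,i-1\})$. Since $F$ is torsion-free, only finitely many $y\in F$ satisfy $\lambda y\in W-W$ for some integer $\lambda$ with $0<|\lambda|<2k_i$. Let $b_i$ be any other element of $A$. If two different representations had the same sum, the largest index $i$ at which they differ would contradict the choice of $b_i$.
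\end{proof}

Divide $\w$ into consecutive intervals $I_n=[m_n,m_{n+1})$, called \emph{blocks}, by letting
$$m_0=0,\qquad L_n=\prod_{i<m_n}2k_i,\qquad m_{n+1}=m_n+(n+1)L_n.$$
A set $N\subset\w$ is \emph{thin} if $|N\cap I_n|\le L_n$ for all $n$. Singletons are thin, and $r$ thin sets cannot cover a block $I_n$ with $n\ge r$. In particular, the complement of a thin set is infinite.

\begin{lem}\label{delete}
If $b$ is dissociate on each block and $0\ne g\in F$, then $g\notin\Sigma_b(J)$ for some set $J\subset\w$ with thin complement.
\end{lem}

\begin{proof}
We define $J$ block by block, keeping $g$ outside the set $W_n=\Sigma_b(J\cap m_n)$. Note that $g\notin W_0=\{0\}$ and that $|W_n|\le L_n$.

Assume that $J\cap m_n$ is defined and $g\notin W_n$. For every $w\in W_n$ with $g-w\in\Sigma_b(I_n)$, take the unique representation $g-w=\sum_{i\in I_n}\lambda_ib_i$. Since $g\ne w$, we can mark one index $i$ with $\lambda_i\ne0$. At most $L_n$ indices get marked, and we let $J\cap I_n$ consist of the others. By uniqueness, $g-w\notin\Sigma_b(J\cap I_n)$ for all $w\in W_n$, which means that $g\notin W_{n+1}$.

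In the end, $g\notin\bigcup_{n\in\w}W_n=\Sigma_b(J)$.
\end{proof}

\section{A countably compact semigroup containing $\C(p,q)$}\label{s3}

We can now prove the embedding theorem.

\begin{thm}\label{main}
In ZFC there exists a Tychonoff countably compact topological semigroup that contains $\C(p,q)$ as a subsemigroup.
\end{thm}

In view of Proposition~\ref{attach}, all that is missing is a suitable topology on $F$.

\begin{lem}\label{group}
The group $F$ admits a Hausdorff group topology in which every infinite set accumulates at some $x_\alpha$, $\alpha>0$.
\end{lem}

\begin{proof}
List all countably infinite subsets of $F$, with repetitions, as $(A_\alpha)_{0<\alpha<\cc}$ so that $A_\alpha\subset F_\alpha$. To do this, list each of these $\cc$ sets $\cc$ times, and replace $A_\alpha$ by $Z$ whenever $A_\alpha\not\subset F_\alpha$. No set is lost, because $\cc$ has uncountable cofinality. Applying Lemma~\ref{greedy} to $A_\alpha-x_\alpha$, choose points $a^\alpha_i\in A_\alpha$ such that the sequence $b^\alpha=(a_i^\alpha-x_\alpha)_{i\in\w}$ is dissociate on $\w$.

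Fix infinite sets $T_\alpha\subset\w$, $0<\alpha<\cc$, with pairwise finite intersections. The set $\bigcup_{n\in T_\alpha}I_n$ is not covered by finitely many thin sets. Hence it belongs to an ultrafilter $\U_\alpha$ on $\w$ that contains the complements of all thin sets. This ultrafilter is free.

Call a character $\chi$ \emph{admissible} if
\begin{equation}\label{adm}
\chi(x_\alpha)=\lim_{i\to\U_\alpha}\chi(a^\alpha_i)
\end{equation}
for all $0<\alpha<\cc$. Since $a_i^\alpha\in F_\alpha$ and $\IT$ is compact, \eqref{adm} is a recursive definition: every value $\chi(x_0)\in\IT$ determines an admissible character.

Give $F$ the weakest topology in which all admissible characters are continuous. This is a group topology, and the injective sequence $(a_i^\alpha)_{i\in\w}$ converges in it to $x_\alpha$ along $\U_\alpha$. Thus $A_\alpha$ accumulates at $x_\alpha$. Since every infinite set contains some $A_\alpha$, it remains to prove that the topology is Hausdorff.

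Let $0\ne g\in F$. We need an admissible character $\chi$ with $\chi(g)\ne1$. Closing off the support of $g$ in $\w$ steps, we find a countable set $D\subset\cc$ such that $g\in F_D$ and $A_\alpha\subset F_D$ for all $\alpha\in D\setminus\{0\}$. As $D$ is countable, there are pairwise disjoint sets $T'_\alpha\subset T_\alpha$, $\alpha\in D\setminus\{0\}$, with each $T_\alpha\setminus T'_\alpha$ finite. Let $b$ be the sequence that agrees with $b^\alpha$ on the blocks $I_n$, $n\in T'_\alpha$, and with $b^1$ on all remaining blocks. It is dissociate on each block. Lemmas~\ref{delete} and \ref{char} yield a set $J$ with thin complement and a character $\psi$ such that $\psi(g)\ne1$ and $(\psi(b_i))_{i\in J}$ converges to $1$.

For $\alpha\in D\setminus\{0\}$ the set $\{i\in J:b_i=a_i^\alpha-x_\alpha\}$ belongs to the free ultrafilter $\U_\alpha$. So $\psi$ satisfies \eqref{adm} for these $\alpha$. Let $\chi$ be the admissible character with $\chi(x_0)=\psi(x_0)$. Since $A_\alpha\subset F_{D\cap\alpha}$ for $\alpha\in D\setminus\{0\}$, induction on $\alpha\in D$ shows that $\chi(x_\alpha)=\psi(x_\alpha)$. Hence $\chi(g)=\psi(g)\ne1$.
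\end{proof}

\noindent{\bf Proof of Theorem~\ref{main}.}
Endow $F$ with the topology from Lemma~\ref{group}. By Proposition~\ref{attach}, $S=\C\sqcup M$ is a Tychonoff topological semigroup in which every infinite set has an accumulation point.
\hfill$\square$
\medskip

\begin{rem}
For the weaker, countably pracompact statement \cite[Theorem~6.1]{BDG}, Section~\ref{s2} and Lemma~\ref{group} can be replaced by the following shortened form of the recursion in \cite[\S6]{BDG}.

List the infinite subsets of $\IZ$ as $(B_\alpha)_{0<\alpha<\cc}$. We realize the basis of $F$ in the compact group $\IT^\IT$, taking for $x_0$ the identity map. Suppose that $x_\beta$, $\beta<\alpha$, are chosen. For each non-empty open arc $V$ the set $\bigcup_{n\in B_\alpha}\{t\in\IT:t^n\in V\}$ is open and dense. By the Baire Theorem, there is $t\in\IT$ such that $\{t^n:n\in B_\alpha\}$ is dense in $\IT$. Evaluation at $t$ then maps the compact closure of $\{x_0^n:n\in B_\alpha\}$ onto $\IT$. Fewer than $\cc$ points of $\IT$ have a positive power in the group generated by $\{x_\beta(t):\beta<\alpha\}$. Choose $x_\alpha$ in that closure so that $x_\alpha(t)$ is not one of these points.

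The elements $x_\alpha$ are independent, so they generate a copy of $F$. In the induced topology every infinite subset of $Z$ accumulates at some $x_\alpha$, $\alpha>0$. By Proposition~\ref{attach}, the closure of $\C$ in $S$ is a Tychonoff countably pracompact topological semigroup.
\end{rem}

\begin{rem}\label{wallace}
In the topology of Lemma~\ref{group}, the cone $M\subset F$ is a countably compact cancellative topological semigroup that is not a group. So the argument also reproves the ZFC solution of Wallace's problem given in \cite{FR}.
\end{rem}

\section{A Problem}

Both our construction and that of \cite{BDG} pass through a semigroup of the kind described in Remark~\ref{wallace}. We do not know whether this can be avoided.

\begin{prob}
Let $S$ be a Tychonoff countably compact topological semigroup containing $\C(p,q)$. Must $S$ have a countably compact cancellative subsemigroup that is not a group?
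\end{prob}

\begin{thebibliography}{9}

\bibitem{BDG} T.~Banakh, S.~Dimitrova, O.~Gutik, {\em Embedding the bicyclic semigroup into countably compact topological semigroups}, Topology Appl. {\bf 157} (2010), 2803--2814; arXiv:0811.4276.

\bibitem{Fol} E.~F\o lner, {\em Generalization of a theorem of Bogolio\`uboff to topological abelian groups}, Math. Scand. {\bf 2} (1954), 5--18.

\bibitem{HMRS} M.~Hru\v s\'ak, J.~van Mill, U.A.~Ramos-Garc\'\i a, S.~Shelah, {\em Countably compact groups without non-trivial convergent sequences}, Trans. Amer. Math. Soc. {\bf 374} (2021), 1277--1296; arXiv:2006.12675.

\bibitem{KW} R.J.~Koch, A.D.~Wallace, {\em Stability in semigroups}, Duke Math. J. {\bf 24} (1957), 193--195.

\bibitem{RS} D.~Robbie, S.~Svetlichny, {\em An answer to A.D.~Wallace's question about countably compact cancellative semigroups}, Proc. Amer. Math. Soc. {\bf 124} (1996), 325--330.

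\bibitem{Tom} A.H.~Tomita, {\em The Wallace problem: a counterexample from $\mathrm{MA}_{\mathrm{countable}}$ and $p$-compactness}, Canad. Math. Bull. {\bf 39} (1996), 486--498.

\bibitem{FR} J.~Trianon Fraga, V.~de Oliveira Rodrigues, {\em The Wallace problem and countably compact torsion-free Abelian groups in ZFC}, preprint (2026), arXiv:2608.17317.

\end{thebibliography}

\end{document}
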